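\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\rev}{\widetilde}

\title{A short proof of the lexicographic characterization\\ of finite episturmian words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Glen, Justin, and Pirillo that characterizes the \emph{finite episturmian words} by lexicographic inequalities. From any word $u$ witnessing the inequalities for a word $w$, we read off the directive word of a standard Arnoux--Rauzy sequence that contains $w$. The argument uses no morphisms and no induction on $w$. The characterizations of finite Sturmian words and of infinite words that are episturmian in the \emph{wide sense} follow in a few lines.
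\end{abstract}

\section{Introduction}

\emph{Episturmian words}, due to Droubay, Justin, and Pirillo \cite{DJP}, extend Sturmian words to any finite alphabet $\cA$, and the \emph{Arnoux--Rauzy sequences} \cite{AR} are the main examples. Several classes of these words can be recognized from their lexicographically least factors. Pirillo \cite{Pir} showed that an infinite word $\bs$ is standard episturmian exactly when $a\bs\le\min(\bs)$ for every order on $\cA$, where $a$ is the least letter; see also \cite{JP}. Glen, Justin, and Pirillo \cite{GJP} then found a criterion for finite words: $w$ is a factor of an episturmian word exactly when a single word $u$ gives a lower bound $au_{|m|-1}\le m=\min(w)$ for every order (Theorem~\ref{T:main} below).

In this paper, we give a simpler proof of that theorem. The proof in \cite{GJP} takes necessity from \cite{JP,Pir} and obtains sufficiency by induction on $|w|$. It writes $w$ essentially as the image of a shorter word under an episturmian morphism, follows $\min(w)$ through this operation in four cases, and builds a new witness $u$ by a further case analysis. The theorem is discussed in the surveys \cite{AG,GJ}, and \cite{AG} includes a direct proof of its analogue for aperiodic binary infinite words. We know of no other proof of the general statement.

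Our proof leaves $w$ and $u$ unchanged. Prolong $u$ to an infinite word $\bu$ and, for any word $p$, let $c(p)$ be the letter of $\bu$ that comes just after the longest common prefix of $p$ and $\bu$. One lexicographic comparison shows that every factor $apb$ of $w$ has $a=c(p)$ or $b=c(p)$. We then perform iterated palindromic closure, appending the letter $c(p)$ to the current palindrome $p$. This produces an Arnoux--Rauzy sequence none of whose minimal forbidden words occurs in $w$, so $w$ is one of its factors.

The closest earlier work is that of Richomme \cite{Ric}. Extending a binary criterion of Coven and Hedlund \cite{CH}, he proved that a recurrent infinite word is episturmian if and only if, for each $p$, some letter $c$ satisfies $c\in\{a,b\}$ for all factors $apb$. He also stated the version for finite words in a remark, and sketched a proof by morphisms. Our intermediate condition is thus his, although we do not use his results. The description of Arnoux--Rauzy factors in Lemma~\ref{L:AR} is also known in substance (see \cite{AR,DJP,Ric}), and the link between minimal forbidden words and bispecial factors is classical (see \cite{MRS}). What we add is the choice of $c(p)$ and its direct use as a directive letter.

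Section~2 fixes notation and states the one result on which the proof relies, namely the construction of episturmian words by palindromic closure. Section~3 proves both directions of the theorem and deduces the Sturmian case. Section~4 treats infinite words.

\section{Preliminaries}

\subsection{Words and orderings}

Throughout, $\cA$ is a finite alphabet with at least two letters, and $a,b,c,d$ stand for letters, not necessarily distinct. We write $\cA^*$, $\cA^+$, and $\cA^\omega$ for the sets of finite, non-empty finite, and right-infinite words, and $\varepsilon$ for the empty word. The set of finite factors of a word $v$ is $F(v)$. The reversal of a finite word $v$ is $\rev v$, and $v$ is a \emph{palindrome} if $v=\rev v$. A factor $q$ of $v$ is \emph{left special} if $aq\in F(v)$ for at least two letters $a$, and \emph{right special} if $qb\in F(v)$ for at least two letters $b$.

\medskip
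\noindent\textbf{Notation:} The prefix of length $j$ of a finite or infinite word $v$ is written $v_j$. As in \cite{GJP}, this notation presupposes that $v$ has at least $j$ letters.
\medskip

Given a total order on $\cA$, two words of the same length (finite or infinite) are compared \emph{lexicographically}, that is, by their letters at the first position where they differ. An \emph{acceptable pair} $(a,<)$ consists of a total order $<$ on $\cA$ and its least letter $a$. We write $\min(v|k)$ for the least factor of $v$ of length $k$. For an infinite word $\bt$, the words $\min(\bt|k)$ are the prefixes of one infinite word, denoted by $\min(\bt)$. Replacing the order by its opposite turns $\min$ into $\max$.

\subsection{Episturmian words}

An infinite word is \emph{episturmian} if its set of factors is closed under reversal and contains at most one left special factor of each length. A finite word is \emph{episturmian} if it occurs in an infinite episturmian word. Over two letters, the finite episturmian words are the finite Sturmian words, or equivalently the balanced words (see \cite{GJ}).

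Let $v^{(+)}$ be the shortest palindrome that begins with $v$. A \emph{directive word} $\Delta=x_0x_1x_2\cdots$ ($x_n\in\cA$) defines the palindromes
\[
P_0=\varepsilon,\qquad P_{n+1}=(P_nx_n)^{(+)}\quad(n\ge0).
\]
Each is a proper prefix of the next, so $|P_n|\ge n$. Their limit $\bs(\Delta)$ is the \emph{standard} word directed by $\Delta$. We use the following basic result.

\begin{thm}[{\cite[Proposition 5 and Theorem 5]{DJP}}; see also {\cite[Section 2]{GJ}}]\label{T:DJP}
For every $\Delta\in\cA^\omega$, the word $\bs(\Delta)$ is episturmian and each of its left special factors is a prefix of it. Every episturmian word over $\cA$ has the same factors as some $\bs(\Delta)$.
\end{thm}

We call $\bs(\Delta)$ \emph{strict} if each letter of $\cA$ occurs infinitely often in $\Delta$; these are the standard Arnoux--Rauzy sequences over $\cA$. A factor of $\bs(\Delta)$ lies in some $P_n$, which depends only on the first $n$ letters of $\Delta$. Changing the tail of $\Delta$, we see that \emph{every finite episturmian word is a factor of a strict standard word}.

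A strict standard word $\bs$ has three immediate properties.
\begin{enumerate}
\item[(S1)] \emph{If $q$ is right special, then $\rev q$ is a prefix of $\bs$.} Indeed, $\rev q$ is left special.
\item[(S2)] \emph{Every palindromic prefix of $\bs$ is one of the $P_n$.} Indeed, no palindrome shorter than $P_{n+1}$ begins with $P_nx_n$.
\item[(S3)] \emph{If $q$ is a prefix of $\bs$, then $aq\in F(\bs)$ for every letter $a$.} Indeed, take $n\ge|q|$ with $x_n=a$. The reversal $aP_n$ of the prefix $P_na$ begins with $aq$.
\end{enumerate}

\section{The characterization of finite episturmian words}

\begin{defn}[\cite{GJP}]
Fix an order on $\cA$ and let $w\in\cA^+$. Let $k\le|w|$ be the largest integer such that $\min(w|j)$ is a prefix of $\min(w|k)$ for all $j\le k$. We set $\min(w)=\min(w|k)$.
\end{defn}

\begin{thm}[Glen, Justin, and Pirillo \cite{GJP}]\label{T:main}
A word $w\in\cA^+$ is episturmian if and only if some $u\in\cA^*$ satisfies
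\begin{equation}\label{E:lex}
au_{|m|-1}\le m
\end{equation}
for every acceptable pair $(a,<)$, where $m=\min(w)$ is taken with respect to $<$.
\end{thm}

We prepare the proof with two lemmas. The first says that a lower bound for $\min(w)$ is a lower bound for all factors of $w$.

\begin{lem}\label{L:min}
Fix an order, and let $w\in\cA^+$, $m=\min(w)$, and $\bz\in\cA^\omega$. If $\bz_{|m|}\le m$, then $\bz_{|f|}\le f$ for every non-empty factor $f$ of $w$.
\end{lem}

\begin{proof}
Put $k=|m|$ and $j=|f|$. If $j\le k$, then $\bz_j\le m_j=\min(w|j)\le f$. If $j>k$, then $f_k\ne m$, since otherwise $\min(w|k+1)$ would begin with $m$, against the maximality of $k$. Hence $\bz_k\le m<f_k$, and so $\bz_j<f$.
\end{proof}

\begin{lem}\label{L:AR}
Let $\bs$ be a strict standard word, directed by $x_0x_1x_2\cdots$.
\begin{enumerate}
\item[\rm(i)] If $qc$ is a prefix of $\bs$ and $aqb\in F(\bs)$, then $c\in\{a,b\}$.
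\item[\rm(ii)] Every finite word $w\notin F(\bs)$ has a factor $aP_nb$ with $x_n\notin\{a,b\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose $b\ne c$. Then the prefix $q$ is right special, so it is a palindrome by (S1). By (S3), $bqc\in F(\bs)$, and reversal gives $cqb\in F(\bs)$. But $qb$ is not a prefix of $\bs$, so it is not left special. Thus $a=c$.

(ii) Take a shortest factor of $w$ outside $F(\bs)$. All letters occur in $\bs$, so this factor has the form $aqb$ with $aq,qb\in F(\bs)$. In $\bs$, the word $aq$ is followed by a letter other than $b$, so $q$ is right special. The same argument applied to $b\rev qa$ shows that $\rev q$ is right special. By (S1), both $\rev q$ and $q$ are prefixes of $\bs$, so $q=\rev q=P_n$ for some $n$ by (S2). As $P_nx_n$ is a prefix of $\bs$, (S3) and reversal show that $aP_nx_n$ and $x_nP_nb$ belong to $F(\bs)$. Since $aP_nb$ does not, $x_n\notin\{a,b\}$.
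\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
ONLY IF part: Let $\bs$ be a strict standard word containing $w$, and take $u=\bs_{|w|}$. Suppose \eqref{E:lex} fails for $(a,<)$. As $a$ is the least letter, $m$ then begins with some $aqb$, where $qc$ is a prefix of $\bs$ and $b<c$. So $a\le b<c$, contrary to Lemma~\ref{L:AR}(i).

\smallskip
\noindent IF part: Prolong $u$ arbitrarily to an infinite word $\bu$. For $p\in\cA^*$, let $q$ be the longest common prefix of $p$ and $\bu$, and let $c(p)$ be the letter such that $q\,c(p)$ is a prefix of $\bu$. We claim that
\begin{equation}\label{E:local}
apb\in F(w)\quad\Longrightarrow\quad c(p)\in\{a,b\}.
\end{equation}
Suppose instead that $apb\in F(w)$ and that $c=c(p)$ differs from $a$ and $b$. Let $d$ be the letter such that $qd$ is a prefix of $pb$. Then $d\ne c$: if $q=p$ this is because $d=b$, and otherwise it follows from the maximality of $q$. Order $\cA$ with $a$ least and $c$ greatest. The factor $aqd$ of $w$ is then smaller than the prefix $aqc$ of $a\bu$, which contradicts \eqref{E:lex} and Lemma~\ref{L:min}. This proves \eqref{E:local}.

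Now choose a directive word by setting successively
\[
x_n=c(P_n)\qquad(0\le n<|w|),
\]
and continuing in any way that uses every letter infinitely often. Let $\bs$ be the strict standard word that it directs. If $aP_nb$ is a factor of $w$, then $n\le|P_n|<|w|$, so $x_n\in\{a,b\}$ by \eqref{E:local}. Hence $w\in F(\bs)$ by Lemma~\ref{L:AR}(ii).
\end{proof}

\begin{example}
The words $w=baabacababac$ and $u=abacaaaaaa$ from \cite{GJP} satisfy \eqref{E:lex}. Our rule gives $x_0x_1x_2=abc$ and $P_3=abacaba$. From then on the longest common prefix of $P_n$ and $u$ is $abaca$, so the rule gives $x_n=a$. We may therefore take $\Delta=abca^9(abc)^\omega$. Indeed, $w=ba\,P_3\,bac$ occurs in $P_{14}=P_3^{11}\,bacaba\,P_3^{10}$.
\end{example}

\begin{rem}
The last paragraph of the proof uses \eqref{E:local} only for palindromes. So we have also proved that $w$ is episturmian if and only if, for each palindrome $p$, some letter $c$ satisfies $c\in\{a,b\}$ for all factors $apb$ of $w$. This is the palindromic form of Richomme's criterion \cite{Ric} for finite words.
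\end{rem}

Over two letters we recover the following criterion from \cite{GJP}.

\begin{cor}
Let $\cA=\{a,b\}$ with $a<b$. A word $w\in\cA^+$ fails to be Sturmian if and only if, for some $p\in\cA^*$, the word $\min(w)$ begins with $apa$ and the word $\max(w)$ begins with $bpb$.
\end{cor}

\begin{proof}
If $apa,bpb\in F(w)$, then no letter $c(p)$ satisfies \eqref{E:local}, so $w$ is not Sturmian. Conversely, suppose $w$ is not Sturmian. Then both letters occur in $w$, so $\min(w)=ag$ and $\max(w)=bh$ for some words $g$, $h$. Let $u$ be the longer of $g$ and $h$ (either one if their lengths agree). By Theorem~\ref{T:main}, one of the inequalities $u_{|g|}\le g$ and $u_{|h|}\ge h$ fails. In either case, $g$ begins with $pa$ and $h$ begins with $pb$ for some $p$.
\end{proof}

\section{Infinite episturmian words in the wide sense}

Following \cite{GJP}, we call an infinite word \emph{episturmian in the wide sense} when each of its finite factors is episturmian. The characterization of these words given in \cite{GJP} follows by compactness.

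\begin{cor}
A word $\bt\in\cA^\omega$ is episturmian in the wide sense if and only if some $\bu\in\cA^\omega$ satisfies $a\bu\le\min(\bt)$ for every acceptable pair $(a,<)$.
\end{cor}

\begin{proof}
For $n\ge1$, let $K_n$ be the set of all $\bu\in\cA^\omega$ such that $a\bu_{|f|-1}\le f$ for every acceptable pair $(a,<)$ and every non-empty factor $f$ of $\bt_n$. The words $\bu$ in the statement are exactly the elements of $\bigcap_nK_n$. By Theorem~\ref{T:main} and Lemma~\ref{L:min}, $K_n$ is non-empty if and only if $\bt_n$ is episturmian. The sets $K_n$ are closed and decreasing in the compact space $\cA^\omega$, so their intersection is non-empty if and only if all prefixes of $\bt$ are episturmian.
\end{proof}

On $\{a,b\}$ there are only two acceptable pairs, and we obtain the binary statement of \cite{GJP}.

\begin{cor}
An infinite word $\bt$ over $\{a,b\}$, with $a<b$, is balanced if and only if
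\[
a\bu\le\min(\bt)\le\max(\bt)\le b\bu
\]
for some infinite word $\bu$. \qed
\end{cor}

\end{document}
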